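# Pattern avoidance and the Levi complexity of Schubert varieties in all Lie types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaetz proved that a type A Schubert variety is spherical for the Levi subgroup of its stabilizer exactly when its permutation avoids 21 patterns of size five. We extend this theorem to every Lie type and every value of the complexity. For a simple group, the Levi complexity is at least $k$ if and only if this holds for some root system pattern of rank at most $4k+1$. Outside types D and E rank $4k$ suffices, and for permutations classical patterns of size $5k$ suffice. The bounds are optimal in each classical type for every $k$. We also give an explicit pattern criterion for sphericality in all types.

## 1. Introduction

Let $G$ be a connected complex reductive group with Borel subgroup $B$, root system $\Phi$, simple roots $\Delta$ and Weyl group $W$. For $w\in W$, let $N(w)=\Phi^+\cap w\Phi^-$ be its set of inversions and $J(w)=N(w)\cap\Delta$ its set of left descents. The stabilizer of the Schubert variety $X_w\subseteq G/B$ is a parabolic subgroup with Levi factor $L_{J(w)}$.

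The *Levi complexity* $c(w)$ is the least codimension in $X_w$ of an orbit of a Borel subgroup of $L_{J(w)}$. We call $w$ *spherical* if $c(w)=0$, that is, if $X_w$ is maximally spherical in the sense of Hodges and Yong [HY].

We use the patterns of Billey and Postnikov [BP]. A *root subspace* is a subspace $U$ of $V=\mathbb R\Phi$ spanned by roots. The root system $\Phi\cap U$ has positive roots $\Phi^+\cap U$, and its Weyl group has a unique element $w|_U$ with inversion set $N(w)\cap U$. We say that $w$ *contains the pattern* $w|_U$, of *rank* $\dim U$. Patterns are taken up to isomorphisms of root systems that preserve positive roots. Classical permutation patterns are the case $U=\operatorname{span}\{e_a-e_b:a,b\in A\}$, where $A$ is a set of values.

### Previous results

Define two subsets of $S_5$ by conditions on the one-line notation.

- $P^{321}$ (11 elements): the values $5,3,1$ appear in this order, $4$ is not placed between $5$ and $3$, and $2$ is not placed between $3$ and $1$.
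- $P^{3412}$ (12 elements): both $4$ and $5$ precede both $1$ and $2$, and $3$ is not placed between $4$ and $2$.

Gaetz [G] proved the conjecture of [HY] that a permutation is spherical if and only if it avoids the 21 patterns in $P=P^{321}\cup P^{3412}$. The geometric form of this statement uses [GHY1].

In all types, Gao–Hodges–Yong [GHY2] and Can–Saha [CS] proved that $w$ is spherical if and only if $w_0(J(w))w$ is a product of distinct simple reflections. Gao and Hodges [GH, Theorem 1.5] extended this to the formula
$$c(w)=\ell(d)-|\operatorname{supp}(d)|,\qquad d=w_0(J(w))\,w. \tag{1}$$
Here $w_0(J)$ is the longest element of $W_J$, and $\operatorname{supp}(d)$ is the set of letters in a reduced word for $d$. These results are not pattern criteria for $w$. Balogh, Brewster and Hodges [BBH] recorded the existence of a pattern criterion in types B, C and D as an open question.

Min [M] recently gave pattern criteria for sphericality in partial flag varieties, again in type A and for complexity zero. For the action of the maximal torus, complexity zero is characterized by patterns in [T1] and, in all types, by Gao and Hänni [GHä]. Torus complexity one in type A is treated in [LMP].

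### New results

**Theorem A.** *Let $t$ be the number of irreducible components of $\Phi$ of type D or E, and let $k\ge1$.*

1. *If $w$ contains the pattern $p$, then $c(p)\le c(w)$.*
2. *We have $c(w)\ge k$ if and only if $w$ contains a pattern $p$ of rank at most $4k+\min(k,t)$ with $c(p)\ge k$.*
3. *A permutation $w$ has $c(w)\ge k$ if and only if it contains a classical pattern $p$ of size at most $5k$ with $c(p)\ge k$.*
4. *For every $k$ and every $n\ge5k$, the bound $4k$ is optimal in types $A_n,B_n,C_n$, the bound $4k+1$ is optimal in type $D_n$, and the bound $5k$ is optimal in $S_n$.*

Thus, for each $k$, one finite set of patterns characterizes the condition $c(w)<k$ for all $G$ at once. Gaetz's theorem is the case $k=1$ of part 3. For $k=1$ we make the criterion explicit.

**Theorem B.**

1. *If $\Phi$ is simply laced, then $w$ is spherical if and only if it avoids the following 101 patterns, none of which has a non-spherical pattern of smaller rank:*
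   - *the 21 elements of $P\subset W(A_4)$;*
   - *the 76 elements of $W(D_4)$ not given by Table 1 in Section 6;*
   - *the elements $q,\ s_1q,\ s_4q,\ s_5q$ of $W(D_5)$, where $q=s_2s_1s_3s_2s_4s_5s_3$ and the Dynkin diagram has edges $12,23,34,35$.*
2. *In types $B_n$ and $C_n$, an element is spherical if and only if the corresponding centrally symmetric permutation in $S_{2n}$ avoids $P$. In types $F_4$ and $G_2$, an element is spherical if and only if its unfolding in $W(E_6)$ or $W(D_4)$ avoids the patterns in part 1.*

This answers the question in [BBH]. The substance is in part 1; part 2 follows by a short folding argument.

In type A we also prove a quantitative form of Gaetz's theorem. Write $[Q](w)$ for the number of occurrences in $w$ of classical patterns from $Q$.

**Theorem C.** *Every permutation $w$ satisfies*
$$c(w)\le [P^{321}](w)+[P^{3412}](w)+[536142](w),$$
*and the last term cannot be omitted.*

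This is a Levi analogue of Tenner's inequality [T2] for repeated letters, which Tenner and Vatter [TV] explain through the cycle space of the inversion graph. We likewise express $c(w)$ as the dimension of a space of linear relations among roots. The difficulty is that a non-simple inversion of $w$ can become a descent of a pattern. A pattern can therefore lose a relation even when it contains all of its roots.

## 2. The relation space

Fix $w$, and write $N=N(w)$ and $J=J(w)$. A *non-inversion* is a positive root outside $N$. Let $\rho$ be the half-sum of the positive roots. Define linear forms $\lambda$ and $f$ on $V$ by
$$\lambda(\beta)=\langle w\rho,\beta\rangle,\qquad f|_J=0,\qquad f|_{\Delta\setminus J}=1.$$
Inversions have $\lambda<0$ and non-inversions have $\lambda>0$. Put
$$\Omega=\{\beta\in\Phi:f(\beta)>0\},\qquad M=M(w)=N\cap\Omega .$$
A positive root outside $\Omega$ is a sum of descents, so it is an inversion. Hence every non-inversion lies in $\Omega$.

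For a set $S$ of roots, let $\mathbb R^S$ have basis $\{[\beta]:\beta\in S\}$. Let $\operatorname{Rel}(S)$ be the kernel of the map $\mathbb R^S\to V$, $[\beta]\mapsto\beta$. Put $R=R(w)=\operatorname{Rel}(M)$.

**Lemma 2.1.** $c(w)=\dim R(w)$.

*Proof.* The product $w=w_0(J)d$ is length-additive, so $N=\Phi_J^+\sqcup w_0(J)N(d)$ and $M=w_0(J)N(d)$. Take a reduced word $d=s_{i_1}\cdots s_{i_\ell}$. Its $j$th inversion $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ equals $\alpha_{i_j}$ modulo $\alpha_{i_1},\dots,\alpha_{i_{j-1}}$. Thus $N(d)$ has $\ell(d)$ elements and rank $|\operatorname{supp}(d)|$. Now apply (1). ∎

In particular, $c$ is additive over the irreducible components of $\Phi$. From now on $U,Y,Z$ denote root subspaces. Write $M_U=M(w|_U)$ and $R_U=R(w|_U)$.

**Lemma 2.2.** *An inversion lies in $M_U$ if and only if it is a sum of positive roots in $U$, at least one of which is a non-inversion. Consequently, $U\subseteq Z$ implies $M_U\subseteq M_Z$ and $R_U\subseteq R_Z$.*

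*Proof.* If $\beta\in M_U$, its expansion in the simple roots of $\Phi\cap U$ is such a sum. Conversely, the form $f$ associated with $w|_U$ is nonnegative on the positive roots in $U$ and positive on the non-inversions in $U$. So it is positive on any such sum. ∎

This proves Theorem A(1). Call a relation *small* if it lies in some $R_Z$ with $\dim Z\le4$.

## 3. Generators of the relation space

In Sections 3 and 4, $\Phi$ is simply laced and all roots have squared length 2. Two roots have a root as their sum exactly when their inner product is $-1$. Two positive roots have inner product at least $-1$. We write $\alpha\le\beta$ if $\beta-\alpha$ is a nonnegative combination of simple roots.

A *star* $(\eta;\gamma_1,\dots,\gamma_m)$ consists of a positive root $\eta$, its *center*, and pairwise orthogonal positive roots $\gamma_i$, its *legs*, with $\langle\eta,\gamma_i\rangle=-1$. Put $\gamma_S=\sum_{i\in S}\gamma_i$. Each $\eta+\gamma_S$ is a positive root, and its inner product with $\eta$ is $2-|S|$. So **a star has at most three legs**. In type A it has at most two.

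Suppose that $\beta=\beta'+\delta$ and $\langle\gamma,\beta\rangle=-1$, all four roots being positive. Then one of $\langle\gamma,\beta'\rangle$, $\langle\gamma,\delta\rangle$ is $-1$ and the other is $0$. We say that $\gamma$ is *attached* to the summand giving $-1$.

The next lemma is a variant of a decomposition lemma that is proved case by case in [GHä]. The induction in Lemma 3.2 also adapts an argument of that paper.

**Lemma 3.1.** *If $\alpha\le\beta$ are positive roots, then $\beta=\alpha+\gamma_1+\dots+\gamma_m$ for some star $(\alpha;\gamma_1,\dots,\gamma_m)$.*

*Proof.* Write $\beta-\alpha$ as a sum of as few positive roots $\gamma_i$ as possible. Then $\langle\gamma_i,\gamma_j\rangle\ge0$ for all $i,j$. Expanding $\langle\beta,\beta\rangle=2$ gives
$$\sum_i\bigl(1+\langle\alpha,\gamma_i\rangle\bigr)+\sum_{i<j}\langle\gamma_i,\gamma_j\rangle=0.$$
Every term is nonnegative, so every term vanishes. ∎

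Consider an equation among roots
$$v+\theta=v_1+\dots+v_m,\qquad \langle v,v_i\rangle=1,\qquad \langle v_i,v_j\rangle=0\ \ (i\ne j). \tag{2}$$
These conditions are symmetric in $v$ and $\theta$. For $m=1,2,3$ we call the relation $[v]+[\theta]-\sum[v_i]$, taken up to sign, a *triangle*, a *square* or a *claw*, respectively. It is *in* a set $S$ if all its roots belong to $S$. There are no claws in type A.

**Lemma 3.2.** *For every $u\in W$, the space $\operatorname{Rel}(N(u))$ is spanned by triangles, squares and claws in $N(u)$.*

*Proof.* Induct on $\ell(u)$. Write $u=s_\alpha u'$ with $\alpha$ simple and $\ell(u')<\ell(u)$, so that $N(u)=\{\alpha\}\sqcup s_\alpha N(u')$. The conditions (2) are $W$-invariant, so induction handles the relations not involving $\alpha$. If some relation involves $\alpha$, it suffices to find one of the form (2) that does.

In that case $\alpha\in\operatorname{span}N(u')$, so some $\beta\in N(u')$ satisfies $\beta\ge\alpha$. Choose such a $\beta$ of least height, and write $\beta=\alpha+\gamma_1+\dots+\gamma_m$ as in Lemma 3.1. We have $m\ge1$ because $\alpha\notin N(u')$. By minimality $\beta-\gamma_i\notin N(u')$, and therefore $\gamma_i\in N(u')$. So $N(u)$ contains $\alpha$, $s_\alpha\beta$ and all the roots $s_\alpha\gamma_i=\alpha+\gamma_i$. The equation $\alpha+s_\alpha\beta=\sum_i(\alpha+\gamma_i)$ has the form (2). ∎

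Call a claw in $M$ *upright* if, after exchanging $v$ and $\theta$ if necessary, $f(v_i)\ge f(v)$ for all $i$. We always label upright claws in this way.

**Proposition 3.3.** *The space $R$ is spanned by triangles, squares and upright claws in $M$.*

*Proof.* Since $M=w_0(J)N(d)$, Lemma 3.2 applies to $M$. Take a claw in $M$, labeled so that $f(\theta)\ge f(v)$. If $\xi=v-v_1$ lies in $M$, the claw is a combination of the triangle $\xi+v_1=v$ and the square $\xi+\theta=v_2+v_3$. By symmetry we may assume that none of the roots $v-v_i$, $\theta-v_i$ lies in $M$. We show that the claw is then upright.

If it is not, say $f(v-v_1)>0$. Then $\lambda(v-v_1)>0$, so the root $\theta-v_3=v_2-(v-v_1)$ has $\lambda<0$. It is not in $M$, so $f(\theta)\le f(v_3)$. Similarly $f(\theta)\le f(v_2)$. Thus
$$f(v)+f(\theta)\le 2f(\theta)\le f(v_2)+f(v_3),$$
which contradicts (2) because $f(v_1)>0$. ∎

**Bases and legs.** Take a square or an upright claw in $M$. The roots $\epsilon_i=v_i-v$ are pairwise orthogonal, and $\langle v,\epsilon_i\rangle=-1$. Let $\gamma_i$ be the positive root among $\pm\epsilon_i$, and put
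$$\eta=v+\sum_{\epsilon_i\in\Phi^-}\epsilon_i .$$
We call the root $\eta$ the *base* of the relation and the $\gamma_i$ its *legs*.

The base of a square is one of its four roots. In an upright claw, each negative $\epsilon_i$ has $f(\epsilon_i)=0$, so $f(\eta)=f(v)$. In both cases $\eta\in\Omega$, and $(\eta;\gamma_1,\dots,\gamma_m)$ is a star. Every root of the relation has the form $\eta+\gamma_S$, except that $\theta=2\eta+\gamma_1+\gamma_2+\gamma_3$ in a claw.

For a star with two legs, and for roots $\alpha,\beta$ whose sum is a root, we write
$$\square(\eta;\gamma_1,\gamma_2)=[\eta]+[\eta+\gamma_1+\gamma_2]-[\eta+\gamma_1]-[\eta+\gamma_2],$$
$$\triangle(\alpha,\beta)=[\alpha]+[\beta]-[\alpha+\beta].$$
The square is in $M$ whenever $\eta\in\Omega$ and its four roots are inversions. The triangle is in $M$ whenever $\alpha,\beta\in M$.

## 4. Depth

Let $\beta\in\Omega$. Some simple non-inversion lies below $\beta$. By Lemma 3.1, there is a star $(\zeta;\delta_1,\dots,\delta_m)$ whose center is a non-inversion and which satisfies $\beta=\zeta+\delta_1+\dots+\delta_m$. The least possible $m\in\{0,1,2,3\}$ is the *depth* of $\beta$, and a star attaining it is a *witness* for $\beta$. We record three properties.

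**(D1)** The roots of depth 0 are the non-inversions. An inversion has depth 1 exactly when it is the sum of a non-inversion and a positive root.

**(D2)** In a witness with $m\ge2$, each $\delta_j$ is an inversion, by (D1). Each $\zeta+\delta_S$ with $S\ne\emptyset$ lies in $M$, since otherwise it would be the center of a witness with fewer legs. In particular, if $m=3$, then $\square(\zeta+\delta_1;\delta_2,\delta_3)$ is a square in $M$ with base of depth 1.

**(D3)** Let $r$ be a square or upright claw in $M$ whose base has depth $m$. Let $Z$ be spanned by the legs of $r$ and a witness for its base. By Lemma 2.2, $r\in R_Z$. Here $\dim Z\le 3+m$ for a square and $\dim Z\le4+m$ for a claw. In particular, a square with base of depth 1 is small. Similarly, $\triangle(\alpha,\beta)$ is small if $\alpha$ and $\beta$ both have depth 1.

**Lemma 4.1.** *Let $\beta$ have depth $m\ge2$ and witness $(\zeta;\delta_1,\dots,\delta_m)$. Let $\gamma$ be an inversion with $\langle\gamma,\beta\rangle=-1$ and $\langle\gamma,\delta_j\rangle=-1$ for all $j$. Then $m=2$ and $\gamma-\zeta$ is a positive root. In particular $\gamma\in\Omega$. This situation does not occur in type A.*

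*Proof.* We have $\langle\gamma,\zeta\rangle=m-1$ and $\gamma\ne\zeta$. So $m=2$ and $\gamma-\zeta$ is a root. If $\zeta-\gamma$ were positive, it would be a non-inversion, and
$$\beta=(\zeta-\gamma)+(\gamma+\delta_1+\delta_2)$$
would have depth at most 1. So $\gamma-\zeta$ is positive. The star $(\zeta;\delta_1,\delta_2,\gamma-\zeta)$ has three legs, which excludes type A. ∎

**Lemma 4.2.** *Every triangle in $M$ equals a small triangle plus a combination of squares in $M$. In type A, the small triangle can be chosen to be $\triangle(\alpha,\beta)$ with $\alpha,\beta$ of depth 1.*

*Proof.* Consider $\triangle(\alpha,\beta)$ and induct on the height of $\alpha+\beta$. By (D3) and symmetry, we may assume that $\beta$ has depth $m\ge2$. Let $(\zeta;\delta_1,\dots,\delta_m)$ be a witness. Each $\beta_j=\beta-\delta_j$ lies in $M$, by (D2).

If $\alpha$ is attached to $\beta_j$ in one of the decompositions $\beta=\beta_j+\delta_j$, then
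$$\triangle(\alpha,\beta)=\triangle(\alpha,\beta_j)-\square(\beta_j;\alpha,\delta_j).$$
Both terms are in $M$, and induction applies.

Otherwise Lemma 4.1 applies with $\gamma=\alpha$, and we are not in type A. By Lemma 2.2, the triangle lies in $R_Z$ for $Z=\operatorname{span}(\zeta,\delta_1,\delta_2,\alpha-\zeta)$, so it is small. ∎

## 5. Type A: proof of Theorem C

For $a<b$ write $(a,b)=e_a-e_b$. This root is an inversion when the value $b$ precedes the value $a$. By (D1), an inversion $(a,b)$ has depth 1 exactly when some value $x$ with $a<x<b$ is not placed between $b$ and $a$.

A square in $M$ has root set $\{a_1,a_2\}\times\{b_1,b_2\}$ with $a_1<a_2<b_1<b_2$. Its base is $(a_2,b_1)$, of depth 1 or 2. We claim that $R$ is spanned by the following relations in $M$:

- **(a)** triangles $\triangle(\alpha,\beta)$ with $\alpha,\beta$ of depth 1;
- **(b)** squares with base of depth 1;
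- **(c)** squares whose four values play the roles of $1,2,5,6$ in an occurrence of $536142$.

By Proposition 3.3 and Lemma 4.2, it suffices to treat a square with base of depth 2. A witness has center $(x,y)$ with $a_2<x<y<b_1$. By (D2), $(a_2,y)$ and $(x,b_1)$ are inversions of depth 1.

If $(a_1,y)$ is an inversion, our square is the difference of the squares on $\{a_1,a_2\}\times\{y,b_i\}$ for $i=1,2$, which are of kind (b). If $(x,b_2)$ is an inversion, use the squares on $\{a_i,x\}\times\{b_1,b_2\}$ instead. If neither is an inversion, the six values appear in the order $b_1,x,b_2,a_1,y,a_2$, which is the pattern $536142$. This proves the claim.

The relations of kind (a) are exactly those on the values $1,3,5$ of an occurrence of a pattern in $P^{321}$. Those of kind (b) are exactly those on the values $1,2,4,5$ of an occurrence of a pattern in $P^{3412}$. Counting generators gives the inequality.

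For $w=536142$, the set $M$ has 8 elements and rank 5, so $c(w)=3$. The six patterns of size five in $w$ are $53142$, $42531$, $45132$, $43512$, $35142$ and $42513$. The first two lie in $P^{321}\setminus P^{3412}$ and the others are not in $P$. So the last term is needed. ∎

Since $536142$ contains $53142\in P$, this argument also recovers Gaetz's theorem.

## 6. The minimal non-spherical patterns

**Proposition 6.1.** *Suppose that $\Phi$ is simply laced and that there is no nonzero small relation. Then $M$ contains no triangle and no square, and every upright claw in $M$ has base of depth 1.*

*Proof.* By Lemma 4.2 and (D3):

> (∗) $M$ contains no triangle, and no square with base of depth 1.

By (D2), no root has depth 3. By (D3), no upright claw has base of depth 0. It remains to exclude a square or upright claw whose base $\eta$ has depth 2.

Let $(\zeta;\delta_1,\delta_2)$ be a witness for $\eta$, and put $\eta_j=\eta-\delta_j$. The $\delta_j$ are inversions, and the $\eta_j$ are inversions of depth 1. Below, attachment refers to the decompositions $\eta=\eta_j+\delta_j$.

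*Claim. Let $\gamma$ be a positive root with $\eta+\gamma\in N$. Then $\gamma\in\Omega$. For each $j$, whichever of $\gamma+\eta_j$ and $\gamma+\delta_j$ is a root is a non-inversion.*

If $\gamma+\eta_j\in N$, then $\square(\eta_j;\gamma,\delta_j)$ violates (∗). So $\gamma+\eta_j\notin N$ for both $j$. If $\gamma\notin\Omega$, then $\gamma$ is an inversion, so it must be attached to both $\delta_1$ and $\delta_2$. Lemma 4.1 then gives $\gamma\in\Omega$, a contradiction. Finally, if $\gamma+\delta_j\in N$, then $\gamma+\delta_j\in M$, and $\triangle(\eta_j,\gamma+\delta_j)$ violates (∗). This proves the claim.

*Squares.* Suppose $\square(\eta;\gamma_1,\gamma_2)$ is in $M$, and put $\tau=\eta+\gamma_1+\gamma_2$. There are three cases for the decomposition $\eta=\eta_1+\delta_1$.

- The legs are attached to different summands. By the claim, the inversion $\tau$ is a sum of two non-inversions, which is impossible.
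- Both are attached to $\eta_1$. Then $\langle\tau,\eta_1\rangle=-1$, and $\triangle(\tau,\eta_1)$ violates (∗).
- Both are attached to $\delta_1$. Then $\square(\eta_1;\delta_1,\delta_1+\gamma_1+\gamma_2)$ has roots $\eta_1,\eta,\tau,\tau+\delta_1$. All are inversions, which violates (∗).

*Claws.* Suppose an upright claw has base $\eta$ and legs $\gamma_1,\gamma_2,\gamma_3$. If some $\epsilon_i$ were negative, then $f(\gamma_i)=0$. So $\gamma_i$ and $\eta+\gamma_i$ would be inversions with $\gamma_i\notin\Omega$, contrary to the claim. Hence $v=\eta$ and $v_i=\eta+\gamma_i$, and the claim applies to each leg.

Fix $j$. The three legs are not all attached to the same summand of $\eta_j+\delta_j$, since that summand would be the center of a star with four legs. Suppose that two of them, say $\gamma_1$ and $\gamma_2$, are attached to $\delta_j$. Then $\square(\eta_j;\delta_j+\gamma_1,\delta_j+\gamma_2)$ has roots
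$$\eta_j,\qquad \eta+\gamma_1,\qquad \eta+\gamma_2,\qquad \theta-(\eta_j+\gamma_3).$$
The last is an inversion because $\eta_j+\gamma_3$ is a non-inversion. This violates (∗). So exactly one leg is attached to $\delta_j$, for each $j$.

A leg attached to neither $\delta_1$ nor $\delta_2$ is orthogonal to both and has inner product $-1$ with $\zeta$. There cannot be two such legs, since $\zeta$ would be the center of a star with four legs. We may therefore assume that $\gamma_j$ is the leg attached to $\delta_j$, for $j=1,2$.

By the claim, $\sigma_1=\gamma_1+\delta_1$ and $\sigma_2=\gamma_2+\delta_2$ are non-inversions. They are orthogonal. Since $\langle\zeta,\eta+\gamma_3\rangle=-1$, the vector
$$\xi=\zeta+(\eta+\gamma_3)=\theta-\sigma_1-\sigma_2$$
is a positive root. We have $\langle\zeta,\sigma_j\rangle=-1$ and $\langle\eta,\sigma_j\rangle=\langle\gamma_3,\sigma_j\rangle=0$, so $(\xi;\sigma_1,\sigma_2)$ is a star. All four roots of $\square(\xi;\sigma_1,\sigma_2)$ have $\lambda\le\lambda(\theta)<0$. Its base $\xi$ has depth 1 by (D1). This violates (∗). ∎

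In $D_5$ take simple roots $\alpha_i=e_i-e_{i+1}$ for $i\le4$ and $\alpha_5=e_4+e_5$. The elements $q,s_1q,s_4q,s_5q$ send $\rho=(4,3,2,1,0)$ to
$$(1,-2,4,3,0),\quad(-2,1,4,3,0),\quad(1,-2,4,0,3),\quad(1,-2,4,0,-3). \tag{3}$$

**Proposition 6.2.** *Suppose that $\Phi$ is simply laced, $w$ is not spherical, and all its patterns of rank at most 4 are spherical. Then $w$ contains one of $q,s_1q,s_4q,s_5q$. Each of these four elements has complexity 1, and all its proper patterns are spherical.*

*Proof.* By Propositions 3.3 and 6.1, $M$ contains an upright claw with base $\eta=\zeta+\delta$ of depth 1, and $M$ contains no triangle or square. Since no star has four legs, two legs are attached to one summand and the third to the other. So $\zeta$, $\delta$ and the legs form a Dynkin diagram of type $D_5$.

Let $Z$ be their span. No simply laced root system of rank 5 properly contains $D_5$. So $\Phi\cap Z$ has type $D_5$, and these five positive roots are its simple roots. The claw lies in $M_Z$ by (D3), so we may replace $w$ by $w|_Z$. Now $\eta=\alpha_2+\alpha_3=e_2-e_4$, and the legs are $\alpha_1,\alpha_4,\alpha_5$. Write $\lambda_i=\lambda(e_i)$.

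The eight roots $\eta+\gamma_S\in\Omega$ are $v$, the three $v_i$, $\theta-v$, and the three $\theta-v_i$. The last four are non-inversions, because $M$ has no triangle. As $\eta$ is an inversion, it equals $v$ or some $v_i$.

If $\eta=v$, then $\theta=e_1+e_2$ is an inversion, while the roots $\theta-v_i$, namely $e_2+e_4$ and $e_1\pm e_5$, are not. This says that $|\lambda_5|<\lambda_1<-\lambda_2<\lambda_4$. If $\eta=v_i$, the claw and these inequalities are reflected in the leg $\gamma_i$. Up to the diagram automorphism $e_5\mapsto-e_5$, we obtain three cases, in which $|y_0|<y_1<y_2<y_3$:

| Case | $(\lambda_1,\dots,\lambda_5)$ | Roots of the claw |
|---|---|---|
| (i) | $(y_1,-y_2,x,y_3,y_0)$ | $e_1-e_4,\ e_2-e_4,\ e_2\pm e_5,\ e_1+e_2$ |
| (ii) | $(-y_2,y_1,x,y_3,y_0)$ | $e_1-e_4,\ e_2-e_4,\ e_1\pm e_5,\ e_1+e_2$ |
| (iii) | $(y_1,-y_2,x,y_0,y_3)$ | $e_1-e_5,\ e_2-e_5,\ e_2\pm e_4,\ e_1+e_2$ |

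One of $\alpha_2,\alpha_3$ is the non-inversion $\zeta$, so $x<\lambda_2$ or $x>\lambda_4$. Suppose that $x<y_3$. We find a triangle or square in $M$ in every case.

- Suppose $x<-y_2$. In (i) and (ii), $\alpha_4$ is a non-inversion, so $e_3-e_5\in M$. It forms a triangle with $e_2+e_5$ or $e_1+e_5$, respectively. In (iii), $\alpha_5$ is a non-inversion, so $e_3+e_4\in M$. It forms a triangle with $e_2-e_4$. This disposes of (i).
- In (ii) there remains $-y_2<x<y_1$. Then $\alpha_2$ is a non-inversion, so $e_1\pm e_3\in M$. These roots form a square with $e_1\pm e_5$.
- In (iii) there remains $y_0<x<y_3$. Then $\alpha_1,\alpha_3$ are non-inversions and $e_3-e_5\in M$. If $x>y_1$, this root forms a triangle with $e_1-e_3\in M$. If $x<y_1$, then $e_2+e_3\in M$, giving the square $(e_2+e_3)+(e_1-e_5)=(e_1+e_2)+(e_3-e_5)$.

Hence $x>y_3$, and $w\rho$ is one of the vectors (3).

Conversely, for the first three vectors in (3), $J$ is $\{\alpha_2\}$, $\{\alpha_1,\alpha_2\}$ and $\{\alpha_2,\alpha_4\}$, respectively. The set $M$ consists of the five roots in the table, together with $e_1-e_3$ in cases (i) and (iii). So $R$ is spanned by the claw. If $R_U\ne0$, then $U$ contains the span $Y=e_3^\perp$ of the claw. But $e_2-e_4$ is simple in $\Phi\cap Y$, so it is not in $M_Y$, and $R_Y=0$. Thus $U=V$. The fourth vector is the image of the third under the diagram automorphism. ∎

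**Proof of Theorem B(1).** By Theorem A(1), $w$ is spherical exactly when it contains no minimal non-spherical pattern. By additivity, such a pattern has an irreducible root system. By Proposition 6.2, it is one of the four $D_5$ patterns or has rank at most 4. By Section 5, all elements of types $A_1,A_2,A_3$ are spherical, and the non-spherical elements of type $A_4$ form the set $P$. Only $D_4$ remains, and there every non-spherical element is minimal.

Label the central node of $D_4$ by $0$ and the leaves by $1,2,3$. By (1), the spherical elements with descent set $J$ are the $w_0(J)d$ such that $d$ has no repeated letter and $N(d)$ is disjoint from $J\cup w_0(J)(\Delta\setminus J)$.

For a set $K$ of leaves put $s_K=\prod_{i\in K}s_i$ and $\alpha_K=\sum_{i\in K}\alpha_i$. The elements without repeated letters are the $s_K$ and the $s_Ks_0s_L$, with $K,L$ disjoint sets of leaves. The inversions of $s_K$ are the $\alpha_i$ with $i\in K$. The element $s_Ks_0s_L$ has in addition $\alpha_0+\alpha_K$ and the $\alpha_0+\alpha_K+\alpha_l$ with $l\in L$. This gives the following table, in which a string of digits denotes a product of simple reflections.

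**Table 1.** The spherical elements $w_0(J)d$ of $W(D_4)$. The sets $J$ are listed up to permutation of the leaves, and $K$ ranges over all sets of leaves.

| $J$ | $d$ | Total |
|---|---|---|
| $\emptyset$ | $e$ | $1$ |
| $\{1\}$ | $e,\,0,\,02,\,03,\,023$ | $3\cdot5$ |
| $\{1,2\}$ | $e,\ s_0s_K$ | $3\cdot9$ |
| $\{1,2,3\}$ | $e,\ s_0s_K$ | $9$ |
| $\{0\}$ | $s_K,\,120,\,130,\,230,\,1203,\,1302,\,2301,\,1230$ | $15$ |
| $\{0,1\}$ | $e,\,2,\,3,\,23,\,20,\,30,\,203,\,302,\,230,\,2301$ | $3\cdot10$ |
| $\{0,1,2\}$ | $e,\,3,\,30,\,301,\,302,\,3012$ | $3\cdot6$ |
| $\{0,1,2,3\}$ | $e$ | $1$ |

There are 116 spherical elements, leaving $192-116=76$. ∎

**Proof of Theorem B(2).** The unfolding $w\mapsto\tilde w$ embeds $W(B_n)=W(C_n)$, $W(F_4)$ and $W(G_2)$ in $W(A_{2n-1})$, $W(E_6)$ and $W(D_4)$, respectively. It sends each simple reflection to the product of the commuting simple reflections in one orbit of a diagram automorphism. It takes reduced words to reduced words, and $w_0(J)$ to $w_0(\tilde J)$, where $\tilde J$ is the union of the orbits indexed by $J$ [S, §11].

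It follows that $J(\tilde w)=\widetilde{J(w)}$ and $w_0(J(\tilde w))\tilde w=\tilde d$. A reduced word for $d$ repeats a letter exactly when its unfolding does. By (1), $w$ is spherical exactly when $\tilde w$ is. Now apply part 1. ∎

## 7. Proof of Theorem A

We enlarge a pattern in steps, increasing its complexity at each step. An *augmentation* of $U$ is a root subspace $U'\supseteq U$ with $R_{U'}\supsetneq R_U$. Its *cost* is $\dim U'-\dim U$.

If $R_Z\not\subseteq R_U$, then $U+Z$ is an augmentation by Lemma 2.2. Its cost is $\dim Z-\dim(Z\cap U)$. A nonzero relation involves non-proportional roots, so
$$R_Z\cap R_U\ne0\quad\Longrightarrow\quad\dim(Z\cap U)\ge2. \tag{4}$$

**Lemma 7.1.** *Let $\Phi$ be simply laced and $R_U\ne R$. Then at least one of the following holds.*

1. *$U$ has an augmentation of cost at most 4.*
2. *Every triangle in $M$ lies in $R_U$, and $U$ has an augmentation $U'$ of cost 5 such that $M_{U'}$ contains a claw whose span meets $U$ only in $0$.*

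*Proof.* Assume that alternative 1 fails. Then every small relation lies in $R_U$. By Proposition 3.3 and Lemma 4.2, some square or upright claw $r$ in $M$ is not in $R_U$. Choose $r$ to be a square if possible, and take $Z$ as in (D3).

Suppose the base of $r$ has depth 3. The square in (D2) is small, so it lies in $R_U$. Its roots span a 3-dimensional subspace of $Z\cap U$. As $\dim Z\le7$, the augmentation $U+Z$ has cost at most 4, a contradiction.

So the depth is at most 2, and $\dim Z\le6$. By (4) and our assumption, $R_Z\cap R_U=0$. Therefore $w|_Z$ has no nonzero small relation, and Proposition 6.1 applies to it. In particular, $r$ is not a square. By the choice of $r$, every square in $M$ lies in $R_U$. By Lemma 4.2, so does every triangle.

Since $R_Z\ne0$, Propositions 3.3 and 6.1 and (D3), applied to $w|_Z$, give a claw in $R_Y$ for some $Y\subseteq Z$ with $\dim Y\le5$. This claw is not in $R_U$, so $U'=U+Y$ is an augmentation. Its cost exceeds 4, so $\dim Y=5$ and $Y\cap U=0$. ∎

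The next lemma shows that in type D the cost 5 is needed at most once.

**Lemma 7.2.** *In type $D_n$, if $M_U$ contains a claw, then alternative 2 of Lemma 7.1 does not hold.*

*Proof.* In a claw, each $v_i$ shares exactly one signed coordinate vector with $v$. Two of the three share the same one, and they are orthogonal. So every claw of positive roots contains a pair $e_i\pm e_j$.

If alternative 2 held, we would have pairs $e_i\pm e_j$ and $e_l\pm e_m$ in $M$ with $e_i,e_j\in U$ and $e_l,e_m\notin U$. In particular, the four indices are distinct.

We claim that $e_i+e_l$ occurs in a triangle in $M$. This claim is symmetric in the two pairs, so assume that $|f(e_j)|\ge|f(e_m)|$. Since $f(e_i)>|f(e_j)|$, both roots $e_i\pm e_m$ lie in $\Omega$. Since $\lambda(e_i)<0$, one of them lies in $M$. It gives the triangle
$$(e_i\pm e_m)+(e_l\mp e_m)=e_i+e_l .$$
Every triangle in $M$ lies in $R_U$, so $e_i+e_l\in U$. Then $e_l\in U$, a contradiction. ∎

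**Lemma 7.3.** *In type $C_n$, if $R_U\ne R$, then $U$ has an augmentation of cost at most 4.*

*Proof.* Define $\pi:\mathbb R^{2n}\to\mathbb R^n$ by $\pi(e_i)=e_i$ and $\pi(e_{2n+1-i})=-e_i$ for $i\le n$. It maps the positive roots of $A_{2n-1}$ onto those of $C_n$, and simple roots to simple roots. So it preserves heights. The inversions of $\tilde w$ are the roots mapped into $N$. Hence $M(\tilde w)$ consists of the roots mapped into $M$.

The map $\pi_*:[\beta]\mapsto[\pi\beta]$ sends $R(\tilde w)$ to $R(w)$. It is surjective. Indeed, the average of the roots above a root $\beta$ is $\iota(\beta)$, where $\iota$ is the linear map $e_i\mapsto(e_i-e_{2n+1-i})/2$. Averaging over fibers therefore lifts relations to relations. By Lemma 2.2, $\pi_*$ also sends $R(\tilde w|_Y)$ into $R_{\pi Y}$. This has two consequences.

First, $R$ is spanned by the spaces $R_Z$ with $\dim Z\le5$. The same holds for $\tilde w$ by Section 5 and (D3), and $\pi_*$ is surjective.

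Second, if $R\ne0$, there is a nonzero small relation. Indeed, $R(\tilde w)\ne0$, so $\tilde w$ contains a pattern in $P$ and has a small triangle or square. This relation has a unique root of greatest height, so its image under $\pi_*$ is nonzero. The same conclusion holds for each non-spherical pattern of $w$, because its components have type A or C.

Now choose $Z$ with $\dim Z\le5$ and $R_Z\not\subseteq R_U$. If $R_Z\cap R_U\ne0$, then $U+Z$ has cost at most 3, by (4). Otherwise choose $Y\subseteq Z$ with $\dim Y\le4$ and $R_Y\ne0$. Then $U+Y$ is an augmentation of cost at most 4. ∎

**Proof of Theorem A(2).** One direction is part 1. For the other, suppose $c(w)\ge k$, and first let $\Phi$ be irreducible. Start from $U=0$ and augment until $\dim R_U\ge k$. This takes at most $k$ steps.

- In type A there are no claws, so each step costs at most 4 by Lemma 7.1.
- In type C each step costs at most 4 by Lemma 7.3. Type B has the same Weyl group and root subspaces and, by (1), the same complexities.
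- In type D, by Lemmas 7.1 and 7.2, at most one step costs 5 and the others cost at most 4.
- In type E, Lemma 7.1 gives the bound 5 for $k=1$. For $k\ge2$ take $U=V$, since $\dim V\le8$.
- In types $F_4$ and $G_2$ take $U=V$.

For reducible $\Phi$, let $w_i$ be the components of $w$. Choose integers $0\le k_i\le c(w_i)$ with sum $k$. Apply the irreducible case to each $w_i$ with $k_i>0$, and take the direct sum of the resulting subspaces. At most $\min(k,t)$ of these components have type D or E. ∎

**Proof of Theorem A(3).** One direction is again part 1. If $c(w)\ge k$, choose $U$ with $\dim U\le4k$ and $c(w|_U)\ge k$. By additivity, we may discard components of $\Phi\cap U$ so that at most $k$ remain and the complexity is still at least $k$. A component of type $A_m$ involves $m+1$ values, so $U$ involves at most $5k$ values. The classical pattern on these values contains $w|_U$, and so it has complexity at least $k$. ∎

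**Proof of Theorem A(4).** In types $A_n,B_n,C_n$ choose $I\subseteq\Delta$ of type $A_4^k$. In type $D_n$ choose $I$ of type $A_4^{k-1}\times D_5$. Let $w\in W_I$ have component $34512$ in each factor $A_4$, and component $q$ in the factor $D_5$ if there is one. Each component has complexity 1, and all its proper patterns are spherical.

If a root of $\Phi_I$ is written as a sum of positive roots, all the summands lie in $\Phi_I$. So Lemma 2.2 gives $M_U=M_Y$ for every $U$, where $Y=\operatorname{span}(\Phi_I\cap U)$. By additivity, $c(w)=k$, and $c(w|_U)\ge k$ forces $I\subseteq U$. Since $|I|$ is $4k$ or $4k+1$, the rank bounds are optimal.

A subset $I$ of type $A_4^k$ also exists for $S_n$ whenever $n\ge5k$, and its roots involve $5k$ values. So no classical pattern of $w$ of smaller size has complexity $k$. ∎
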